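\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{enumerate,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bH}{\mathbf{H}}

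\begin{document}

\title[Joint ergodicity in finite and infinite rank]{The Weyl criterion for joint ergodicity\\ in finite and infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that equidistribution does not imply joint ergodicity for actions of abelian groups, even for polynomial iterates and weakly mixing systems. For every countable abelian group that maps onto an infinite dimensional vector space, we construct an equidistributed pair of polynomial maps of degree at most $4$ which is neither jointly ergodic nor good for recurrence. So the Host--Kra factors are not characteristic for polynomial averages in infinite rank, and the Berend--Bergelson conditions are not sufficient for joint ergodicity. Conversely, independent vector valued polynomials are jointly ergodic for all totally ergodic actions of $\Z^d$ and $\Q^d$, so for these groups the criterion holds exactly when $d$ is finite. For general sequences it fails already for actions of $\Q$. Finally, in every group, adding $\ell$ independent copies of an equidistributed family of $\ell$ polynomial maps restores joint ergodicity, and $\ell-1$ copies may not.
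\end{abstract}

\subjclass[2020]{Primary: 37A30; Secondary: 37A15, 28D15, 11L15, 05D10}
\keywords{multiple ergodic averages, joint ergodicity, equidistribution, totally ergodic systems, polynomial maps, algebraic actions}

\maketitle

\tableofcontents

\section{Introduction}\label{S:1}

\subsection{Equidistribution and joint ergodicity}

Let $G$ be a countable abelian group. A \emph{$G$-system} $(X,\mathcal B,\mu,T)$ is a standard probability space with a measure preserving action $(T_g)_{g\in G}$. It is \emph{totally ergodic} if every subgroup of finite index acts ergodically, and \emph{weakly mixing} if $T\times T$ is ergodic.\footnote{Weak mixing implies total ergodicity. If $G$ is divisible, total ergodicity is just ergodicity.} Given a second countable abelian group $V$ and maps $p_1,\dots,p_\ell\colon V\to G$, we study the averages
\begin{equation}\label{E:main}
\frac1{|\Phi_N|}\sum_{n\in\Phi_N}T_{p_1(n)}f_1\cdots T_{p_\ell(n)}f_\ell ,
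\end{equation}
where $(\Phi_N)_N$ is a F\o lner sequence in $V$, $f_i\in L^\infty(\mu)$, and $T_gf:=f\circ T_g$. Mostly the $p_i$ will be \emph{polynomial maps}: $p$ is polynomial of degree at most $D$ if it is annihilated by any $D+1$ of the operators $p\mapsto p(\cdot+h)-p$, $h\in V$.

\begin{definition*}
The family $\bp=(p_1,\dots,p_\ell)$ is
\begin{itemize}
\item \emph{jointly ergodic} for a $G$-system if, for every F\o lner sequence and all $f_1,\dots,f_\ell$, the averages \eqref{E:main} converge in $L^2(\mu)$ to $\prod_i\int f_i\,d\mu$;
\item \emph{equidistributed} if, for every F\o lner sequence and all characters $\chi_1,\dots,\chi_\ell$ of $G$, not all trivial, the averages of $\chi_1(p_1(n))\cdots\chi_\ell(p_\ell(n))$ converge to $0$.
\end{itemize}
\end{definition*}

Rotations on compact groups show that a family which is jointly ergodic for all ergodic systems is equidistributed. For $\ell=1$ the spectral theorem gives the converse. We call the converse for general $\ell$ the \emph{Weyl criterion}, and much of the theory of joint ergodicity consists in proving versions of it.

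Bergelson \cite{Be} proved that non-constant integer polynomials with non-constant differences are jointly ergodic for weakly mixing $\Z$-systems. Frantzikinakis and Kra \cite{FK} treated independent integer polynomials and totally ergodic systems, building on the theorem of Host and Kra \cite{HK} and Leibman \cite{L} that the Host--Kra factors are characteristic for polynomial averages. Karageorgos and Koutsogiannis \cite{KK} treated strongly independent real polynomials and ergodic systems. Frantzikinakis \cite{F} then showed that, for arbitrary integer sequences, joint ergodicity is equivalent to equidistribution together with control by a Host--Kra seminorm. Best and Ferr\'e Moragues \cite{BF} carried this over to actions of countable rings. For real polynomials the seminorm control is available, and so Koutsogiannis and Sun \cite{KS} could characterize total joint ergodicity of pairs by evaluating exponential sums. We refer to \cite{Ku} for a survey.

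In these results, all obstructions to joint ergodicity come from rotations. This suggests that the seminorm hypothesis might follow from equidistribution by a general argument, at least for polynomials. Our main result shows that it does not. We write $K^\infty$ for the direct sum of countably many copies of $K$.

\begin{customthm}{A}\label{T:A}
Let $G$ be a countable abelian group which has an infinite dimensional vector space over $\Q$ or over some $\F_p$ as a quotient. There exist polynomial maps $p_1,p_2\colon\Z^\infty\to G$ of degree at most $4$ and a weakly mixing $G$-system such that:
\begin{enumerate}[(i)]
\item the pair $(p_1,p_2)$ is equidistributed;
\item there are functions $f_0,f_1,f_2$ of modulus $1$ and integral $0$, and a constant $\zeta\neq1$, with
\[
f_0f_1f_2=1\qquad\text{and}\qquad f_0\cdot T_{p_1(n)}f_1\cdot T_{p_2(n)}f_2=\zeta\quad\text{for all }n;
\]
\item $X$ has a finite measurable partition such that $A\cap T_{-p_1(n)}A\cap T_{-p_2(n)}A=\emptyset$ for every cell $A$ and every $n$, and $G$ has a finite coloring with no monochromatic set $\{g,\,g+p_1(n),\,g+p_2(n)\}$.
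\end{enumerate}
If $G$ is a module over $K$, where $K$ is $\F_p$ or a subring of $\Q$, then $\Z^\infty$ can be replaced by $K^\infty$.
\end{customthm}

The hypothesis says that $G$ has infinite torsion-free rank or that some $G/pG$ is infinite. It covers $\Z^\infty$ (equivalently, the multiplicative group of positive rationals), $\Q^\infty$, and $\F_q[t]$.

By (ii), the averages \eqref{E:main} equal $\zeta\bar f_0$, while the product of the integrals is $0$. A weakly mixing system has only trivial Host--Kra factors, so none of them is characteristic for these averages. Moreover, by (i) and the spectral theorem, the families $(T_{p_1(n)}\times T_{p_2(n)})_n$ and $(T_{p_1(n)-p_2(n)})_n$ are ergodic on $X^2$ and on $X$. These are the two conditions of Berend and Bergelson \cite{BB}. Donoso, Koutsogiannis and Sun \cite{DKS} conjectured that they characterize joint ergodicity for polynomial maps $\Z^L\to\Z^d$, and Frantzikinakis and Kuca \cite{FKu1,FKu2} confirmed this for iterates of the form $T_j^{p_j(n)}$. Theorem~\ref{T:A} shows that the conjecture does not extend to $L=d=\infty$.\footnote{Polynomials in infinitely many variables were known to behave irregularly for a single iterate, see \cite{BFM}. That phenomenon is detected by characters, and (i) excludes it.}

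The mechanism behind (ii) is a linear relation among characters of a compact group, as in Ledrappier's three dot system \cite{Le}. There the relation holds along a lacunary set. The point here is that it can hold along an equidistributed polynomial family.

Infinite rank is the real cause of the failure. For a subring $K$ of $\Q$, we call $p_1,\dots,p_\ell\colon V\to K^d$ \emph{independent} if no non-trivial rational linear combination of their $d\ell$ coordinates is constant.

\begin{customthm}{B}\label{T:B}
Let $K$ be a subring of $\Q$, let $d,\ell\in\N$, and let $r\in\N\cup\{\infty\}$. Independent polynomial maps $p_1,\dots,p_\ell\colon K^r\to K^d$ are jointly ergodic for every totally ergodic $K^d$-system.
\end{customthm}

No individual $T_g$ is assumed to be ergodic. Independence survives the substitution $n\mapsto Wn+a$, so the conclusion is in fact total joint ergodicity in the sense of \cite{KS}. The case $K=\Z$, $d=r=1$ is the theorem of \cite{FK}. The closest other results that we know are those of \cite{FKu1} for the iterates $T_j^{p_j(n)}$ and of \cite{BF} for scalar polynomials over fields. Our proof uses the seminorm smoothing method of \cite{FKu1}.

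An equidistributed family is independent, since a linear form $\phi$ which is constant on it gives the obstruction $e^{2\pi i\sqrt2\phi}$. Theorems~\ref{T:A} and~\ref{T:B} therefore combine to a characterization.

\begin{corollary}
Let $K$ be a subring of $\Q$ and $d\in\N\cup\{\infty\}$. All equidistributed families of polynomial maps $K^\infty\to K^d$ are jointly ergodic for all totally ergodic $K^d$-systems if, and only if, $d$ is finite.
\end{corollary}

\subsection{General sequences, and a substitute for the criterion}

If the iterates need not be polynomial, the criterion fails for still more groups, including some of rank one.

\begin{customthm}{C}\label{T:C}
Let $G$ be a countable abelian group. Suppose that a subgroup of $G$ maps onto some $\F_p^\infty$, or that $G$ maps onto $\Q/\Z[1/2]$. Then there are sequences $a_1,a_2\colon\N\to G$ with
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\chi_1(a_1(n))\chi_2(a_2(n))=0
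\]
for all characters $\chi_1,\chi_2$, not both trivial, and a set $A$ of positive measure in a weakly mixing $G$-system, such that $A\cap T_{-a_1(n)}A\cap T_{-a_2(n)}A=\emptyset$ for all $n$.
\end{customthm}

This applies to the additive group of every infinite field, and of every infinite integral domain which is not contained in a number field (all assumed countable). So for $\Q$ the Weyl criterion is true for polynomials over $\Q$ and false for sequences.

Our last result identifies an amount of additional averaging that repairs the criterion in every group. Write $\bp^{[k]}(n_1,\dots,n_k):=\bp(n_1)+\dots+\bp(n_k)$, a family defined on $V^k$.

\begin{customthm}{D}\label{T:D}
Let $G$ and $V$ be countable abelian groups.
\begin{enumerate}[(i)]
\item If $\bp$ is an equidistributed family of $\ell$ polynomial maps $V\to G$, then $\bp^{[\ell]}$ is jointly ergodic for every ergodic $G$-system.
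\item If $G=V=\Q^\infty$ and $\ell\ge2$, there is such a family for which $\bp^{[\ell-1]}$ is not jointly ergodic for some weakly mixing system.
\end{enumerate}
\end{customthm}

Part (i) is a short Cauchy--Schwarz argument, analogous to Viola's theorem on sums of small-bias distributions \cite{Vi}. It shows that all proper subfamilies of the family $\bp^{[\ell-1]}$ in (ii) are jointly ergodic for every ergodic system. Thus new obstructions appear at every length.

\subsection{Questions and problems}
Our counterexamples need groups that are not finitely generated, and we make no claim about arbitrary integer sequences. For polynomial maps, some groups are covered by neither Theorem~\ref{T:A} nor Theorem~\ref{T:B}.

\begin{question}
Does the Weyl criterion hold for all polynomial maps into $G$ whenever $G$ has no infinite dimensional vector space as a quotient?
\end{question}

\begin{problem}
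Decide whether the Weyl criterion holds for arbitrary sequences in $\Z[1/p]$.
\end{problem}

\subsection{Strategy and organization of the paper}
Section~\ref{S:2} collects standard tools. In Section~\ref{S:3} we prove Theorem~\ref{T:A}. The acting group is the group $1+\m$ of principal units of a local ring, and the iterates are essentially $1+x$ and $1+cx$, which satisfy an obvious linear relation. Modulo $\m^2$ they are also dependent as group elements, so equidistribution requires $\m=\m^2$. We obtain such a ring from an exterior algebra in which every generator is a product of three further generators. Taking $x=u_1u_2+u_3u_4$ with $u_i$ odd makes the iterates polynomial.

In Section~\ref{S:4} we prove Theorem~\ref{T:B}. The proof repeatedly replaces one of the functions by a function that is invariant in one more direction. In finite rank this process ends. Theorems~\ref{T:C} and~\ref{T:D} are proved in Sections~\ref{S:5} and~\ref{S:6}.

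\subsection*{Notation}
For a finite set $\Phi$, $\E_{n\in\Phi}$ is the average over $\Phi$. For a group $V$, $\E_{n\in V}$ is the common limit of the averages along all F\o lner sequences, and we call it the \emph{mean}. We write $\mathcal C$ for complex conjugation. For $h,h'\in\Omega_1\times\dots\times\Omega_s$ and $\epsilon\in\{0,1\}^s$, the $a$-th coordinate of $h^\epsilon$ is $h_a$ if $\epsilon_a=0$ and $h'_a$ if $\epsilon_a=1$.

\section{Means and seminorms}\label{S:2}

\subsection{Means along polynomial maps}
We use Zorin-Kranich's extension of Walsh's convergence theorem \cite{W}, in the abelian case.

\begin{theorem}[\cite{ZK}]\label{T:ZK}
Let $V,G$ be countable abelian groups and $p_1,\dots,p_\ell\colon V\to G$ polynomial maps. In every $G$-system the averages \eqref{E:main} converge in $L^2(\mu)$, and the limit does not depend on the F\o lner sequence.
\end{theorem}

Applied to suitable product systems and rotations, this gives the existence of all means below. It also has the following consequences for $F(n)=\prod_iT_{p_i(n)}f_i$.
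\begin{itemize}
\item[(M1)] If $V$ is the increasing union of subgroups $V_k$, then $\E_{n\in V}F(n)=\lim_k\E_{n\in V_k}F(n)$.
\item[(M2)] If $V'$ is a subgroup, then $\E_{n\in V}F(n)=\E_{n\in V}\E_{t\in V'}F(n+t)$. In particular, a mean over a product group is an iterated mean, and a non-zero mean is non-zero on some coset of $V'$.
\item[(M3)] $\E_{h,h'\in\Phi_N}F(h'-h)\to\E_{n\in V}F(n)$ for every F\o lner sequence.
\end{itemize}
For (M1), use a F\o lner sequence whose $k$-th term is a very invariant subset of $V_k$. For (M2), average $F(n+t)$ over the sets $\Phi_N\times\Phi'_{M(N)}\subseteq V\times V'$, once with $M(N)$ growing slowly and once with it growing fast. For (M3), note that arbitrary translates of the $\Phi_N$ form a F\o lner sequence.

We need two standard consequences of the Cauchy--Schwarz inequality. The first is van der Corput's inequality: for every finite $\Phi\subseteq V$,
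\begin{equation}\label{E:vdc}
\|\E_{n\in V}F(n)\|_2^2\le\E_{h,h'\in\Phi}\,\E_{n\in V}\langle F(n+h'-h),F(n)\rangle .
\end{equation}
For the second, let $\Omega=\Omega_1\times\dots\times\Omega_s$ be finite and $\phi,b_1,\dots,b_s\colon\Omega\to\mathbb C$, where $|b_a|\le1$ and $b_a$ does not depend on the $a$-th coordinate. Then
\begin{equation}\label{E:box}
\Big|\E_{h\in\Omega}\,\phi(h)\prod_{a=1}^sb_a(h)\Big|^{2^s}\le\E_{h,h'\in\Omega}\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{s-|\epsilon|}\phi(h^\epsilon).
\end{equation}

\subsection{Box seminorms}
Let $\Delta_gf:=T_gf\cdot\bar f$, and $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in G^s$. For a list $\bH=(H_1,\dots,H_s)$ of subgroups of $G$, the box seminorm of Host \cite{H} is given by
\[
\nnorm{f}_{\bH}^{2^s}:=\E_{h\in H_1\times\dots\times H_s}\int\Delta_hf\,d\mu .
\]
It does not depend on the order of the list and is unchanged if $f$ is replaced by $T_gf$. For one subgroup, $\nnorm{f}_H$ is the $L^2$-norm of the projection of $f$ on the $H$-invariant functions. By (M2), for a second list $\bH'$ of length $t$,
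\begin{equation}\label{E:ind}
\nnorm{f}_{\bH,\bH'}^{2^{s+t}}=\E_{h\in H_1\times\dots\times H_s}\nnorm{\Delta_hf}_{\bH'}^{2^t}.
\end{equation}
Since $|\int\Delta_hf\,d\mu|\le\nnorm{\Delta_hf}_H$, we get for every subgroup $H$
\begin{equation}\label{E:mono}
\nnorm{f}_{\bH}\le\nnorm{f}_{\bH,H},\qquad \nnorm{f\otimes\bar f}_{\bH}\le\nnorm{f}_{\bH,H}^2,
\end{equation}
where the seminorm of $f\otimes\bar f$ is taken for $T\times T$.

The next lemma is the dual-difference interchange of Peluse and Prendiville \cite{PP}, in the ergodic form of \cite{F,FKu1}.

\begin{lemma}\label{L:inter}
Let $D$ be the $L^2$-limit of $\E_{n\in\Phi_N}F_n$, where $|F_n|\le1$. Let $\Psi$ be a product of $s$ finite subsets of $G$, and let $|u_h|\le1$ for $h\in\Psi$. Then
\[
\Big|\E_{h\in\Psi}\int\Delta_hD\cdot u_h\,d\mu\Big|^{2^s}\le\E_{h,h'\in\Psi}\limsup_{N\to\infty}\Big|\E_{n\in\Phi_N}\int\Delta_{h'-h}F_n\cdot u_{h,h'}\,d\mu\Big|,
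\]
where $u_{h,h'}:=T_{-(h_1+\dots+h_s)}\prod_\epsilon\mathcal C^{s-|\epsilon|}u_{h^\epsilon}$.
\end{lemma}

\begin{proof}
Each factor of $\Delta_hD$ other than $T_{h_1+\dots+h_s}D$ is independent of some $h_a$. In that one remaining factor, replace $D$ by $\E_{n\in\Phi_N}F_n$. For fixed $n$ and $x\in X$, apply \eqref{E:box} to $\phi(h)=F_n(T_{h_1+\dots+h_s}x)u_h(x)$. Now average in $(n,x)$ using H\"older's inequality, compose with $T_{-(h_1+\dots+h_s)}$, and let $N\to\infty$.
\end{proof}

\section{The failure of the Weyl criterion in infinite rank}\label{S:3}

\subsection{Systems defined by rings}\label{SS:ring}
Let $R$ be a countable commutative ring, $U$ a group of units of $R$, and $R_0$ an additive subgroup whose elements are fixed under multiplication by $U$. Fix a character $\omega_0$ of $R_0$, and let $X$ be the set of additive characters of $R$ that extend $\omega_0$. This is a coset of the compact group $\widehat{R/R_0}$, and we give it the translated Haar measure $\mu$. The formula $(T_g\omega)(z):=\omega(gz)$ defines an affine, measure preserving action of $U$ on $X$. The functions $\varphi_z(\omega):=\omega(z)$ satisfy
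\begin{equation}\label{E:phi}
\varphi_z\varphi_{z'}=\varphi_{z+z'},\qquad T_g\varphi_z=\varphi_{gz},\qquad\int\varphi_z\,d\mu=0\ \text{ for }z\notin R_0 .
\end{equation}

\begin{lemma}\label{L:wm}
If every non-zero element of $R/R_0$ has an infinite $U$-orbit, then this system is weakly mixing.
\end{lemma}

\begin{proof}
As $z,z'$ run over representatives of $R/R_0$, the functions $\varphi_z\otimes\varphi_{z'}$ form an orthonormal basis, which $T\times T$ permutes up to scalars. The coefficients of an invariant function have constant modulus on each orbit, so they vanish on the infinite ones.
\end{proof}

\subsection{An infinitely divisible exterior algebra}
Let $\F$ be $\Q$ or a finite field with at least three elements. For $k\ge0$, let $E_k$ be the exterior algebra over $\F$ with generators $\xi_\sigma$, $\sigma\in\{0,1\}\times\{0,1,2\}^k$. The generators anticommute and have square zero. A \emph{monomial} is a product of distinct generators in lexicographic order. The substitution
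\[
\xi_\sigma\mapsto\xi_{\sigma0}\,\xi_{\sigma1}\,\xi_{\sigma2}
\]
respects the relations, preserves parity, and sends distinct monomials to distinct monomials. So it embeds $E_k$ in $E_{k+1}$, and the monomials form a basis of the union.

Let $R$ be the even part and $O$ the odd part of $\bigcup_kE_k$. The ring $R$ is commutative, and
\begin{equation}\label{E:odd}
uv=-vu,\qquad u^2=0\qquad\text{for all }u,v\in O .
\end{equation}
Let $\mathcal M$ be the set of even monomials other than $1$, let $\m$ be their span, and put
\[
U:=1+\m,\qquad w:=\xi_0\xi_1 .
\]
Elements of $\m$ are nilpotent, so $U$ is a group. In each $E_k$, the element $w$ is the product of all generators. Hence $\m w=0$, and $U$ fixes $\F w$ pointwise.

\begin{lemma}\label{L:U}
\begin{enumerate}[(i)]
\item The map $(\alpha_e)_e\mapsto\prod_e(1+\alpha_ee)$ is an isomorphism from $\bigoplus_{e\in\mathcal M}\F$ onto $U$.
\item Every non-zero element of $R/\F w$ has an infinite $U$-orbit.
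\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map is a homomorphism because $e^2=0$. Inside $E_k$, the coefficient of $e$ in the product is $\alpha_e$ plus a polynomial in the $\alpha_{e'}$ with $e'$ shorter than $e$. This triangular system has a unique solution for any prescribed coefficients.

(ii) Let $z\in(R\cap E_k)\setminus\F w$. Some generator $\xi_\sigma$ of $E_k$ is missing from a monomial that occurs in $z$. There are infinitely many $e\in\mathcal M$ made only of descendants of $\xi_\sigma$. None of them contains all the descendants at a given level, because that number is odd. For these $e$, the elements $ez$ are non-zero, do not involve $w$, and involve disjoint sets of monomials. So the elements $(1+e)z$ are distinct modulo $\F w$.
\end{proof}

The purpose of the construction is that a monomial can be factored in many ways which do not interact.

\begin{lemma}\label{L:split}
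Let $s\ge2$ be even, $m\ge2$, $e\in\mathcal M$ and $\alpha\in\F$. There are $\eta_{a,j}\in O$, for $1\le a\le s$ and $1\le j\le m$, such that
\[
\eta_{1,j_1}\cdots\eta_{s,j_s}=\begin{cases}\alpha e,& j_1=\dots=j_s,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
For large $k$, the monomial $e$ is the product of a set $S$ of generators of $E_k$, where $|S|$ is even and at least $s^m+s$. Label $s^m$ of them by the points of $\{1,\dots,s\}^m$, and split the others into sets $S_1,\dots,S_s$ of odd size. Let $S_{a,j}$ consist of $S_a$ and of the $s^{m-1}$ generators whose label has $j$-th coordinate $a$.

These sets have odd size. For each $j$ they partition $S$, and $S_{a,j}$ meets $S_{a',j'}$ whenever $j\ne j'$. Take for $\eta_{a,j}$ the product over $S_{a,j}$, and multiply $\eta_{1,j}$ by $\pm\alpha$ with the appropriate sign.
\end{proof}

\subsection{An exponential sum estimate}
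We say that a bounded function $\Theta$ on an abelian group $V$ is \emph{balanced} if for every $\varepsilon>0$ there are $h_1,\dots,h_M\in V$ with $|\frac1M\sum_j\Theta(n+h_j)|<\varepsilon$ for all $n\in V$. A balanced function has mean zero, and its pullback under a surjective homomorphism is balanced.

\begin{proposition}\label{P:bal}
Let $s\ge2$ be even, $s'\ge s$, and let $\Theta\colon O^{s'}\to\mathbb C$ have the form
\[
\Theta(u_1,\dots,u_{s'})=\psi(u_1\cdots u_s)\prod_{a=1}^sb_a(u_1,\dots,u_{s'}),
\]
where all factors have modulus $1$ and $b_a$ does not depend on $u_a$. Suppose that $\psi(u_1\cdots u_s)$ is a character in each of the variables $u_1,\dots,u_s$, and that $\psi(\alpha e)\ne1$ for some $\alpha\in\F$ and $e\in\mathcal M$. Then $\Theta$ is balanced.
\end{proposition}

\begin{proof}
Put $\lambda:=\psi(\alpha e)$ and take $\eta_{a,j}$ from Lemma~\ref{L:split}. For $\tau=(\tau_1,\dots,\tau_s)\in(\{0,1\}^m)^s$, let $h(\tau)\in O^{s'}$ have $a$-th coordinate $\sum_j\tau_{a,j}\eta_{a,j}$ for $a\le s$, and $0$ for $a>s$. Fix $n\in O^{s'}$ and expand $\psi$ in each variable. This shows that $\Theta(n+h(\tau))$ equals
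\[
\lambda^{\sum_j\tau_{1,j}\cdots\tau_{s,j}}
\]
times a product of functions of modulus $1$, each independent of some $\tau_a$. By \eqref{E:box},
\[
|\E_\tau\Theta(n+h(\tau))|^{2^s}\le\E_{\tau,\tau'}\lambda^{\sum_j\prod_a(\tau'_{a,j}-\tau_{a,j})}=\big(1-2^{-s}(1-\operatorname{Re}\lambda)\big)^m .
\]
The bound does not depend on $n$ and tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
We first treat the group $U$, written multiplicatively, and then pass to $G$. Fix $c\in\F\setminus\{0,1\}$. For $n=(u_1,u_2,u_3,u_4)\in O^4$ let
\begin{equation}\label{E:q}
x:=u_1u_2+u_3u_4,\qquad q_1(n):=1+x,\qquad q_2(n):=(1+w)(1+cx)=1+cx+w .
\end{equation}

\medskip
\noindent\textbf{The maps are polynomial.} By \eqref{E:odd}, a product of elements of $O$ with a repeated factor vanishes. So for every $b\in\F$,
\begin{equation}\label{E:factor}
1+bx=(1+bu_1u_2)(1+bu_3u_4)(1-b^2u_1u_2u_3u_4).
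\end{equation}
For the same reason, each factor on the right is a homomorphism from $O$ to $U$ in each of its variables. For example, $(1+bu_1u_2)(1+bu_1'u_2)=1+b(u_1+u_1')u_2$. Hence $q_1,q_2\colon O^4\to U$ are polynomial of degree at most $4$.

\medskip
\noindent\textbf{The pair is equidistributed.} Let $\chi_1,\chi_2$ be characters of $U$, not both trivial, and put
\[
\beta(z):=\chi_1(1+z)\chi_2(1+cz),\qquad\gamma(z):=\chi_1(1-z)\chi_2(1-c^2z).
\]
By \eqref{E:factor},
\[
\chi_1(q_1(n))\chi_2(q_2(n))=\chi_2(1+w)\,\beta(u_1u_2)\,\beta(u_3u_4)\,\gamma(u_1u_2u_3u_4).
\]
If $\gamma(\alpha e)\neq1$ for some $\alpha\in\F$ and $e\in\mathcal M$, this function is balanced by Proposition~\ref{P:bal} with $s=4$.

Suppose instead that $\gamma(\alpha e)=1$ for all $\alpha,e$. Expanding the $u_i$ in monomials gives $\gamma(u_1u_2u_3u_4)=1$ identically. By Lemma~\ref{L:U}(i), there is $e\in\mathcal M$ for which the characters $\theta_i(\alpha):=\chi_i(1+\alpha e)$ of $\F$ are not both trivial. As $\theta_1(\alpha)\theta_2(c^2\alpha)=1$, the character $\theta_2$ is non-trivial, and
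\[
\beta(\alpha e)=\theta_1(\alpha)\theta_2(c\alpha)=\theta_2\big((c-c^2)\alpha\big).
\]
Since $c\neq c^2$, this differs from $1$ for some $\alpha$. Proposition~\ref{P:bal} now applies with $s=2$.

\medskip
\noindent\textbf{The system.} Use Subsection~\ref{SS:ring} with $R_0=\F w$ and a character $\omega_0$ for which $\zeta:=\omega_0(w)\ne1$. The system is weakly mixing by Lemmas~\ref{L:wm} and~\ref{L:U}(ii). From \eqref{E:q},
\begin{equation}\label{E:rel}
(c-1)-c\,q_1(n)+q_2(n)=w .
\end{equation}
By \eqref{E:phi}, the functions $f_0:=\varphi_{c-1}$, $f_1:=\varphi_{-c}$ and $f_2:=\varphi_1$ satisfy (ii) at every point of $X$.

Partition $X$ into finitely many cells, on each of which $f_1$ and $f_2$ vary by less than $|1-\zeta|/2$. If $\omega$, $T_{q_1(n)}\omega$ and $T_{q_2(n)}\omega$ were in one cell, the two identities in (ii) would give $|1-\zeta|<|1-\zeta|$. To obtain the coloring, fix $\omega$ and color $g$ by the cell containing $T_g\omega$. This proves (iii).

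\medskip
\noindent\textbf{Passing to $G$.} Let $G$ be a $K$-module as in the statement, with $K=\Z$ in the general case. Choose $\F$ with the characteristic of the given vector space quotient. By Lemma~\ref{L:U}(i), there is a surjection $\pi\colon G\to U$. The groups $U$ and $O$ are $K$-modules, and additive maps between $K$-modules are $K$-linear for these rings. Choose surjections $\rho\colon K^\infty\to O$ and $\kappa\colon K^\infty\to\ker\pi$.

After composition with $\rho$, the factors in \eqref{E:factor} are multilinear maps on free modules. We lift them to $G$ by lifting their values on tuples of basis vectors. This gives polynomial maps $\tilde q_i\colon(K^\infty)^4\to G$ of degree at most $4$ with $\pi\circ\tilde q_i=q_i\circ\rho^{\times4}$. On $(K^\infty)^6\cong K^\infty$ define
\[
p_i(n,m_1,m_2):=\tilde q_i(n)+\kappa(m_i),\qquad i=1,2 .
\]
Let $\chi_1,\chi_2$ be characters of $G$, not both trivial. If some $\chi_i$ is non-trivial on $\ker\pi$, then a suitable shift of $m_i$ multiplies $\chi_1(p_1)\chi_2(p_2)$ by a constant different from $1$, so the mean is zero. Otherwise both characters descend to $U$, and $\chi_1(p_1)\chi_2(p_2)$ is the pullback of a balanced function. This proves (i). Letting $G$ act through $\pi$ preserves weak mixing, (ii) and (iii). \qed

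\section{Joint ergodicity in finite rank}\label{S:4}

In this section $G=K^d$, the system is totally ergodic, and $\bp$ is independent. If $r=\infty$, the restriction of $\bp$ to $K^k$ is independent for all large $k$. So by (M1) we may assume that $V=K^r$ with $r$ finite. The $p_i$ are then ordinary polynomials with coefficients in $\Q^d$. For a submodule $L$ of $G$, we write $\Q L$ for its span in $\Q^d$.

We use three elementary facts. First, a submodule of $G$ of rank $d$ has finite index. Second, given finitely many non-constant polynomials on $V$, there is a direction $e\in V$ such that each of them keeps its degree on every line $t\mapsto n+te$: choose $e$ where their top homogeneous parts do not vanish. Third, let $q(t)$ have non-constant coefficients in $\Q L$, and let $W\in\N$ multiply all of them into $L$. Then $q(Wt+a)-q(a)$ has coefficients in $L$ for every integer $a$, and finitely many classes $WK+a$ cover $K$. We refer to this as \emph{clearing denominators}.

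\subsection{Exponential sums}

\begin{lemma}\label{L:weyl}
If a character $\chi$ of $G^\ell$ has infinite order, then $\E_{n\in V}\chi(\bp(n))=0$.
\end{lemma}

\begin{proof}
Let $L$ be the largest submodule of $G^\ell$ on which $\chi$ is trivial. It has infinite index, so $\Q L$ is a proper subspace. By independence, $\bp$ has some degree $\delta\ge1$ modulo $\Q L$. Choose a direction that preserves this degree. By (M2), it is enough to treat each line in that direction.

After clearing denominators, the function on such a line is a constant times $\chi(tb_1+\dots+t^\delta b_\delta)$, with $b_k\in G^\ell$ and $b_\delta\notin\Q L$. Taking differences with non-zero steps $h_1,\dots,h_{\delta-1}$ gives a constant times $\chi(\delta!\,h_1\cdots h_{\delta-1}tb_\delta)$. This is a non-trivial character of $t\in K$, so its mean is zero. We conclude by \eqref{E:vdc}.
\end{proof}

\subsection{Seminorm control in new directions}
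Fix a subspace $M$ of $\Q^d$. We call a polynomial in one variable \emph{good} if it is non-constant and its leading coefficient lies outside $M$. The next lemma is Bergelson's PET induction \cite{Be}, keeping track of this property.

\begin{lemma}\label{L:pet}
Let $q_1,\dots,q_m\in G[t]$, where $q_1$ has the largest degree $\delta$. Suppose that $q_1$ and all $q_1-q_j$, $j\ne1$, are good. There is $s=s(m,\delta)$ such that, in any $G$-system,
\[
\E_{t\in K}\prod_{j=1}^mT_{q_j(t)}F_j\ne0\quad\Longrightarrow\quad\nnorm{F_1}_{Kv_1,\dots,Kv_s}>0\ \text{ for some }v_1,\dots,v_s\in G\setminus M .
\]
\end{lemma}

\begin{proof}
We may assume that $|F_j|\le1$. We absorb constant terms into the functions and discard zero polynomials. If $\delta=1$, say $q_j(t)=tb_j$, then the norm of the mean is at most
\[
\nnorm{F_1}_{Kb_1,K(b_1-b_2),\dots,K(b_1-b_m)} .
\]
This is the standard estimate from \cite{H}. It follows for every $K$ by induction on $m$, applying \eqref{E:vdc}, composing with $T_{-tb_m}$, and using \eqref{E:ind}.

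Let $\delta\ge2$. If some $q_j$ has a leading term different from that of $q_1$, let $q_k$ be such a polynomial of least degree. Otherwise let $k=1$. By \eqref{E:vdc} and composition with $T_{-q_k(t)}$, for infinitely many $h\in K$ the family
\[
q_j(t+h)-q_k(t),\quad q_j(t)-q_k(t)\qquad(1\le j\le m),
\]
with the functions $F_j$ and $\bar F_j$, has a non-zero mean. We take $q_1(t+h)-q_k(t)$ as its first member. This member and its differences with the others are among
\[
(q_1-q_j)(t+h)\ \ (j\neq1)\qquad\text{and}\qquad\big(q_1(t+h)-q_1(t)\big)+(q_1-q_j)(t).
\]
The polynomials of the first kind are good. For $h\ne0$, the leading coefficient of $q_1(t+h)-q_1(t)$ is $\delta h$ times that of $q_1$. So those of the second kind are good for all but finitely many $h$, and we fix such an $h$. The first member again has the largest degree, namely $\delta$ if $k\ne1$ and $\delta-1$ if $k=1$. Thus the new family satisfies the hypotheses.

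Let $w_a$ be the number of distinct leading coefficients among the members of degree $a$. The operation leaves $w_a$ unchanged for $a>\deg q_k$ and lowers it by one for $a=\deg q_k$. So $(w_\delta,\dots,w_1)$ decreases lexicographically, while the size of the family at most doubles. By K\"onig's lemma, we reach a linear family after a number of steps bounded in terms of $m$ and $\delta$. Finally, \eqref{E:mono} allows us to repeat vectors to obtain a fixed $s$.
\end{proof}

A \emph{type} consists of a set $I\subseteq\{1,\dots,\ell\}$ and, for each $j\in I$, a submodule $L_j\subseteq G$ of rank less than $d$. Its \emph{weight} is $\sum_{j\in I}(d-\operatorname{rank}L_j)$. A tuple $\mathbf f=(f_1,\dots,f_\ell)$ of bounded functions \emph{has this type} if $f_j$ is $L_j$-invariant for $j\in I$, and $f_j$ is an eigenfunction of the action (possibly zero) for $j\notin I$. Each of these conditions is preserved by translations, conjugation and products. We write
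\[
A(\mathbf f):=\E_{n\in V}\prod_{j=1}^\ell T_{p_j(n)}f_j .
\]

\begin{proposition}\label{P:control}
For every type with $I\ne\emptyset$ there are $i\in I$ and $s\in\N$ with the following property. If $\mathbf f$ has this type and $A(\mathbf f)\ne0$, then $\nnorm{f_i}_{Kv_1,\dots,Kv_s}>0$ for some $v_1,\dots,v_s\in G\setminus\Q L_i$.
\end{proposition}

\begin{proof}
For $j\in I$, let $\delta_j$ be the degree of $p_j$ modulo $\Q L_j$, and let $\delta:=\max_j\delta_j$. Among the indices with $\delta_i=\delta$, choose $i$ with $L_i$ of least rank, and put $M:=\Q L_i$. By independence, $p_j$ is non-constant modulo $\Q L_j$, and $p_i-p_j$ is non-constant modulo $M$ for $j\ne i$. Choose a direction $e$ that preserves all these degrees.

The eigenfunctions contribute to the average a fixed function and scalars $\lambda_n$ of modulus $1$. For any functions $F_n$ and finite $\Phi$,
\[
\|\E_{n\in\Phi}\lambda_nF_n\|_2^4\le\E_{n,n'\in\Phi}|\langle F_n,F_{n'}\rangle|^2=\|\E_{n\in\Phi}F_n\otimes\bar F_n\|_2^2 .
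\]
So $A(\mathbf f)\ne0$ implies that $\prod_{j\in I}(T\times T)_{p_j(n)}(f_j\otimes\bar f_j)$ has a non-zero mean. By (M2), its mean is non-zero on some line $n+te$.

Let $\sigma_j$ be a linear projection of $\Q^d$ with kernel $\Q L_j$, chosen to depend only on this kernel. Put
\[
q_j(t):=\sigma_j\big(p_j(n+te)\big)+t^\delta b_j .
\]
Here $b_j=0$, unless $\delta_j=\delta$ and $\Q L_j\not\subseteq M$. In that case we choose $b_j\in\Q L_j$ so that the coefficient of $t^\delta$ in $q_i-q_j$ lies outside $M$.

The polynomial $q_i$ is good and has the largest degree. If $\delta_j<\delta$, or if $\Q L_j\not\subseteq M$, then $q_i-q_j$ is good of degree $\delta$. For the remaining $j\neq i$, the choice of $i$ gives $\Q L_j=M$. Then $q_i-q_j$ is non-constant with coefficients in the image of $\sigma_i$, so it is good too.

We have $q_j(t)\equiv p_j(n+te)$ modulo $\Q L_j$. Clear denominators, choosing a class $WK+a$ on which the mean is non-zero, and drop constant terms. Then $q_j\in G[t]$, and it differs from the $j$-th iterate by a constant and an element of $L_j[t]$. As $f_j$ is $L_j$-invariant, we may use $q_j$ as the $j$-th iterate after translating $f_j$. Lemma~\ref{L:pet} for $T\times T$ and the second inequality in \eqref{E:mono} finish the proof.
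\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
We prove by induction on the weight that
\begin{equation}\label{E:goal}
A(\mathbf f)=\prod_{j=1}^\ell\int f_j\,d\mu
\end{equation}
for every tuple of a given type. The theorem is the case $I=\{1,\dots,\ell\}$, $L_j=0$. We may assume that $|f_j|\le1$.

Suppose first that $|I|\le1$, so that all $f_j$ except at most one, say $f_1$, are eigenfunctions. If one of $f_2,\dots,f_\ell$ is non-constant, its eigenvalue has infinite order by total ergodicity. Then both sides of \eqref{E:goal} vanish, by Lemma~\ref{L:weyl} and the spectral theorem applied to $f_1$. If they are all constant, we use the same two tools, noting that the spectral measure of $f_1$ gives no mass to the countable set of non-trivial characters of finite order.

Now let $|I|\ge2$, and assume \eqref{E:goal} for all types of smaller weight.

\medskip
\noindent\textbf{Step 1. Dual functions.} Let $\mathbf f$ have the given type, with $A(\mathbf f)\neq0$, and let $k\in I$. Put $f_0:=\overline{A(\mathbf f)}$, $p_0:=0$, and
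\[
F_n:=\prod_{0\le j\le\ell,\ j\ne k}T_{p_j(n)-p_k(n)}\bar f_j,\qquad D_k:=\E_{(n,g)\in V\times L_k}T_gF_n .
\]
Thus $D_k$ is the projection of $\E_{n\in V}F_n$ on the $L_k$-invariant functions. If $\mathbf f'$ is obtained from $\mathbf f$ by putting an $L_k$-invariant function $f$ in position $k$, then
\[
\int f_0\,A(\mathbf f')\,d\mu=\int f\,\bar D_k\,d\mu .
\]
Taking $f=f_k$ shows that $D_k\neq0$. Taking $f=D_k$ then shows that replacing $f_k$ by $D_k$ gives a tuple of the same type whose mean is again non-zero.

\medskip
\noindent\textbf{Step 2. Moving a seminorm to another function.} Let $\bH=(H_1,\dots,H_m)$ be any list, possibly empty. Let $\bH'$ be one of
\[
(Kv)\ \text{ with }v\in G\setminus\Q L_k,\qquad(G),\qquad(G,G).
\]
We claim that for every $j\in I\setminus\{k\}$,
\begin{equation}\label{E:move}
\nnorm{D_k}_{\bH,\bH'}>0\quad\Longrightarrow\quad\nnorm{f_j}_{\bH,G}>0 .
\end{equation}

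For $h\in H_1\times\dots\times H_m$ define $u_h$ as follows. If $\bH'=(H)$, then $\bar u_h$ is the projection of $\Delta_hD_k$ on the $H$-invariant functions. If $\bH'=(G,G)$, then $\bar u_h$ is a component of largest norm of $\Delta_hD_k$ in the eigenspaces. In the latter case, ergodicity and Wiener's lemma show that $\nnorm{\Delta_hD_k}_{G,G}^4$ is the sum of the fourth powers of the norms of these components. So in all cases $|u_h|\le1$ and
\[
\int\Delta_hD_k\cdot u_h\,d\mu=\|u_h\|_2^2\ge\nnorm{\Delta_hD_k}_{\bH'}^{2^{t}},
\]
where $t$ is the length of $\bH'$.

Let $(\Psi_N)_N$ be a F\o lner sequence of product sets in $H_1\times\dots\times H_m$, and apply \eqref{E:ind} and Lemma~\ref{L:inter}. The $u_h$ are $L_k$-invariant, so the average over $g\in L_k$ drops out. Composing with $T_{p_k(n)}$, we get
\[
\liminf_{N\to\infty}\E_{h,h'\in\Psi_N}\Big|\E_{n\in V}\int T_{p_k(n)}u_{h,h'}\prod_{0\le l\le\ell,\ l\ne k}T_{p_l(n)}\Delta_{h'-h}\bar f_l\,d\mu\Big|>0 .
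\]
The function $u_{h,h'}$ is an eigenfunction, or it is invariant under $L_k+Kv$. That module has larger rank than $L_k$, and if its rank is $d$ then $u_{h,h'}$ is constant by total ergodicity. The other positions keep their type. So the induction hypothesis evaluates the inner mean as a product of integrals, and its modulus is at most $|\int\Delta_{h'-h}f_j\,d\mu|$. By the Cauchy--Schwarz inequality and (M3), the mean of $|\int\Delta_hf_j\,d\mu|^2$ is positive. By \eqref{E:ind} and ergodicity, this proves \eqref{E:move}.

\medskip
\noindent\textbf{Step 3. Iteration.} Take $i$ from Proposition~\ref{P:control} and fix $j\in I\setminus\{i\}$. For $k\in\{i,j\}$, let $\mathsf P_k(s,t)$ be the following statement: for every $\mathbf f$ of the given type with $A(\mathbf f)\ne0$, there are $v_1,\dots,v_s\in G\setminus\Q L_i$ such that
\[
\nnorm{f_k}_{Kv_1,\dots,Kv_s,G,\dots,G}>0,
\]
where $G$ occurs $t$ times. By Step 1, this statement also gives such a positive seminorm for $D_k$. So the three cases of \eqref{E:move} yield
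\begin{align*}
\mathsf P_i(s,t)&\Rightarrow\mathsf P_j(s-1,t+1)&&(s\ge1),\\
\mathsf P_j(s,t)&\Rightarrow\mathsf P_i(s,t)&&(t\ge1),\\
\mathsf P_i(0,t)&\Rightarrow\mathsf P_j(0,t-1)&&(t\ge2).
\end{align*}
Proposition~\ref{P:control} gives $\mathsf P_i(s,0)$ for some $s\ge1$. The first two implications lead to $\mathsf P_i(0,s)$, and the last two then lead to $\mathsf P_i(0,1)$. This says that $A(\mathbf f)=0$ whenever $\int f_i\,d\mu=0$. So we may replace $f_i$ by its integral, which lowers the weight, and \eqref{E:goal} follows. \qed

\section{The failure of the Weyl criterion for sequences}\label{S:5}

We call a countable abelian group $G$ \emph{exceptional} if there are finite multisets $S_k\subseteq G^2$, and a set $A$ of positive measure in a weakly mixing $G$-system, such that
\begin{itemize}
\item the averages over $S_k$ of each non-trivial character of $G^2$ tend to $0$;
\item $A\cap T_{-a_1}A\cap T_{-a_2}A=\emptyset$ for all $k$ and all $(a_1,a_2)\in S_k$.
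\end{itemize}
An exceptional group satisfies the conclusion of Theorem~\ref{T:C}. Indeed, list the elements of $S_1,S_2,\dots$ in order, repeating the block $S_k$ at least $k|S_{k+1}|$ times.

A group with an exceptional quotient is exceptional. To see this, lift each point of $S_k$ and add to it all points of $\Phi_k\times\Phi_k$, where $(\Phi_k)_k$ is a F\o lner sequence in the kernel. Theorem~\ref{T:A} shows that $\F_p^\infty$ is exceptional. We need two more examples.

\begin{proposition}\label{P:field}
The group $\Q/\Z[1/2]$ is exceptional.
\end{proposition}

\begin{proof}
This group is isomorphic to the multiplicative group $U$ of the algebraic closure $R$ of $\F_2$. Use Subsection~\ref{SS:ring} with $R_0=0$. The system is weakly mixing by Lemma~\ref{L:wm}.\footnote{Actions of this kind are well-known examples of mixing without multiple mixing, see for instance \cite{MW}.} Let $A:=\{\varphi_1=-1\}$, which has measure $1/2$. For $q=2^{k!}$, let
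\[
S_k:=\{(x,1+x)\colon x\in\F_q\setminus\{0,1\}\}.
\]
Since $\varphi_1\varphi_x\varphi_{1+x}=1$, the triple intersections are empty. A non-trivial pair of characters of $U$ remains non-trivial on $\F_q^\times$ for large $k$. Its sum over $S_k$ is then a Jacobi sum, of modulus at most $\sqrt q$ \cite[Chapter~8]{IR}.
\end{proof}

\begin{proposition}\label{P:chain}
For every prime $p$, the group $(\Z[1/p]/\Z)^\infty$ is exceptional.
\end{proposition}

\begin{proof}
Let $\F:=\F_{p^2}$. Let $R$ be the $\F$-algebra with basis $t^s$, $s\in\Z[1/p]\cap[0,1]$, in which powers of $t$ with exponent greater than $1$ vanish. Let $\m$ be the span of the positive powers, $U:=1+\m$, and $w:=t$. The Frobenius map of $\m$ is onto, locally nilpotent, and has infinite kernel. So $U$ is a divisible $p$-group with infinitely many elements of order $p$, that is, $U\cong(\Z[1/p]/\Z)^\infty$.

The group $U$ fixes $\F w$. If $z\notin\F w$, the elements $(1+t^s)z$ with small $s>0$ are distinct modulo $\F w$. So Subsection~\ref{SS:ring}, with $R_0=\F w$ and $\omega_0(w)\neq1$, gives a weakly mixing system. Let $R_k:=\F[t^{1/p^k}]$ for $k\ge1$, let $\m_k:=\m\cap R_k$, fix $c\in\F\setminus\{0,1\}$, and put
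\[
S_k:=\big\{\big(1+x,\,(1+w)(1+cx)\big)\colon x\in\m_k\big\}.
\]
These pairs satisfy \eqref{E:rel}, so we obtain $A$ as in the proof of Theorem~\ref{T:A}. It remains to show that $\Theta(x):=\chi_1(1+x)\chi_2(1+cx)$ has small average over $\m_k$ when $\chi_1,\chi_2$ are not both trivial.

Let $\nu\in(0,1]$ be the supremum of the $s$ for which some $\chi_i$ is non-trivial on $1+t^sR$. Choose $s,s'\in\Z[1/p]$ with $\nu/2<s<s'<\nu$. Both characters are trivial on $1+t^{2s}R$, so $\psi_i(y):=\chi_i(1+y)$ is an additive character of $t^sR$. Choose $z\in t^{s'}R$ at which $\psi_1,\psi_2$ are not both $1$. Take $k$ so large that $t^s,t^{s'},z\in R_k$, and put $J:=t^sR_k$. For $x\in\m_k$ and $y\in J$,
\[
\Theta(x+y)=\Theta(x)\,\psi_1\Big(\frac y{1+x}\Big)\psi_2\Big(\frac{cy}{1+cx}\Big).
\]
So the average of $\Theta$ over $x+J$ vanishes unless
\begin{equation}\label{E:crit}
\psi_1(y)\,\psi_2\big(\phi(x)y\big)=1\ \text{ for all }y\in J,\qquad\text{where }\ \phi(x):=\frac{c(1+x)}{1+cx}.
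\end{equation}
Suppose that both $x$ and $x'$ satisfy \eqref{E:crit}. Since $c(1-c)\ne0$, the difference $\phi(x)-\phi(x')$ is a unit times $x-x'$. Hence $\psi_2$ is trivial on the ideal $(x-x')J$, and by \eqref{E:crit} so is $\psi_1$. This ideal therefore does not contain $z$. Every non-zero element of $R_k$ is a unit times a power of $t$, so $x-x'\in t^{s'-s}R_k$. Thus the solutions of \eqref{E:crit} lie in one coset of a subgroup whose index in $\m_k$ tends to infinity, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
The second case follows from Proposition~\ref{P:field}. In the first case, embed $\F_p^\infty$ in the divisible group $(\Z[1/p]/\Z)^\infty$ and extend the given surjection to $G$. The image $B$ is a $p$-group with infinitely many elements of order $p$. If $B/pB$ is infinite, then $G$ maps onto $\F_p^\infty$. Otherwise $B=B_0+pB$ for a finite subgroup $B_0$. Then $B/B_0$ is divisible and still has infinitely many elements of order $p$, so Proposition~\ref{P:chain} applies.
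\end{proof}

\section{Sums of independent copies}\label{S:6}

\begin{proof}[Proof of Theorem~\ref{T:D}]
(i) We use induction on $\ell$, the case $\ell=1$ being the spectral theorem. By multilinearity, it is enough to show that the mean $A$ of the functions $f_1,\dots,f_\ell$ along $\bp^{[\ell]}$ vanishes when some $f_i$ has integral zero. Write $(q_1,\dots,q_\ell):=\bp^{[\ell-1]}$. By (M2) and the Cauchy--Schwarz inequality,
\begin{align*}
\|A\|_2^2&\le\limsup_{N\to\infty}\E_{m\in V^{\ell-1}}\Big\|\E_{n\in\Phi_N}\prod_iT_{q_i(m)+p_i(n)}f_i\Big\|_2^2\\
&=\limsup_{N\to\infty}\E_{n,n'\in\Phi_N}\E_{m\in V^{\ell-1}}\int\prod_iT_{q_i(m)-q_\ell(m)}\big(T_{p_i(n)}f_i\cdot T_{p_i(n')}\bar f_i\big)\,d\mu .
\end{align*}
The family $(p_i-p_\ell)_{i<\ell}$ is equidistributed. So by induction, the mean over $m$ equals $\prod_i\langle T_{p_i(n)}f_i,T_{p_i(n')}f_i\rangle$. Hence
\[
\|A\|_2\le\big\|\E_{n\in V}\,T_{p_1(n)}f_1\otimes\dots\otimes T_{p_\ell(n)}f_\ell\big\|_{L^2(\mu^\ell)} .
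\]
By equidistribution and the spectral theorem for the $G^\ell$-action on $X^\ell$, the right side is $\prod_i|\int f_i\,d\mu|=0$.

(ii) Use the algebra and the weakly mixing system of Section~\ref{S:3} with $\F=\Q$. The logarithm identifies $U$ with $\m\cong\Q^\infty$. On $O^{2\ell}\cong\Q^\infty$ put
\[
z_j:=u_{2j-1}u_{2j},\qquad x:=z_1+\dots+z_\ell,\qquad p_i:=1+ix\quad(1\le i\le\ell).
\]
Write $z_S:=\prod_{j\in S}z_j$. Since $z_j^2=0$,
\[
\log p_i=\sum_{\emptyset\ne S\subseteq\{1,\dots,\ell\}}(-1)^{|S|-1}(|S|-1)!\;i^{|S|}z_S,
\]
so the $p_i$ are polynomial maps.

Let $\chi_1,\dots,\chi_\ell$ be characters of $\m$, not all trivial, and put $\psi_k(z):=\prod_i\chi_i(i^kz)$. The matrix $(i^k)_{1\le i,k\le\ell}$ is invertible over $\Q$, so there is a largest $k\le\ell$ for which $\psi_k$ is non-trivial. Then $\prod_i\chi_i(\log p_i)$ equals
\[
\psi_k\big((-1)^{k-1}(k-1)!\,u_1\cdots u_{2k}\big)
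\]
times factors each of which omits one of $u_1,\dots,u_{2k}$. It is balanced by Proposition~\ref{P:bal}. So $\bp$ is equidistributed.

The $i$-th member of $\bp^{[\ell-1]}$ is $Q(i)$, where $Q(y):=\prod_{k=1}^{\ell-1}(1+yx_k)$ and $x_k$ is the value of $x$ at the $k$-th argument. The polynomial $Q\in R[y]$ has degree less than $\ell$, and $Q(0)=1$. So with $c_i:=(-1)^i\binom\ell i$ we have $1+\sum_{i=1}^\ell c_iQ(i)=0$. By \eqref{E:phi},
\[
\prod_{i=1}^\ell T_{Q(i)}\varphi_{c_i}=\varphi_{-1}
\]
identically, whereas every $\varphi_{c_i}$ has integral zero.
\end{proof}

\end{document}
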